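\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newproof{pf}{Proof}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ch}{\mathsf{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

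\begin{document}
\begin{frontmatter}

\title{Algebraic equivalences of linear differential equations\\
and Chudnovsky's list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear differential equations with algebraic
coefficients that are preserved by infinitely many algebraic changes of
the independent variable. The order and the singularities are
arbitrary. Such an equation either has constant coefficients on a
one-dimensional algebraic group or comes from an arithmetic Fuchsian
group. Every other equivalence class consists of the pull-backs of a
single equation. As an application we prove a converse to Brezhnev's
theorem on the four Chudnovsky equations: no other equations with four
parabolic singularities are related by a substitution that is not
linear fractional. We also find all equivalences between these four
equations and their least genera.
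\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

\subsection{Chudnovsky's equations and algebraic substitutions}
Up to a multiplier and a linear fractional change of $x$, a second
order Fuchsian equation on the sphere with four parabolic singularities
reads
\begin{equation}\label{P}
p\,\Psi''+p'\,\Psi'+(x+A)\,\Psi=0,\qquad p=x\,(x-\alpha)(x-\beta),
\end{equation}
where $0,\alpha,\beta$ are distinct. D.~and G.~Chudnovsky \cite{chud}
singled out four members of this family:
$$
\begin{aligned}
\Ch_1&:\ p=x^3-x,&A&=0;\qquad&\Ch_2&:\ p=x^3+3x^2+3x,&A&=1;\\
\Ch_3&:\ p=x^3+7x^2-8x,&A&=2;\qquad&\Ch_4&:\ p=x^3+11x^2-x,&A&=3.
\end{aligned}
$$
We call these, and their linear fractional transforms, Chudnovsky's
equations. They are the Picard--Fuchs equations of Beauville's six
semistable families of elliptic curves with four singular fibres
\cite{beauville}, and they are solved by hypergeometric functions
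\cite{beukers}. They uniformize, respectively, the groups
\begin{equation}\label{groups}
\Delta_1=\Gamma_0(8),\qquad\Delta_2=\Gamma_0(9),\qquad
\Delta_3=\Gamma_0(6),\qquad\Delta_4=\pm\Gamma_1(5).
\end{equation}
That is, the inverse $x=\chi_i(\tau)$ of a suitable ratio of solutions
of $\Ch_i$ is a Hauptmodul for $\Delta_i$ on the upper half-plane
$\HH$.

Brezhnev \cite[Theorem~1]{brezhnev} proved that any two of the $\Ch_i$
are connected by an algebraic substitution $F(x,z)=0$, and he carried
this result over to the associated equations on tori. His substitutions
come from equating $J$-invariants. He left open the problem of finding
all of them and pointed out that a general theory of algebraic
transformations was lacking \cite[Remark~2]{brezhnev}. We treat this
problem for arbitrary linear equations.

\begin{definition}
An \emph{equation on a curve} $X$ (a compact Riemann surface) is a
homogeneous linear ODE of order $n\ge2$ whose coefficients are
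meromorphic on $X$. It is taken up to multipliers $\Psi\mapsto m\Psi$
with $m'/m$ algebraic. An \emph{algebraic equivalence} between
equations $L_1$ on $X_1$ and $L_2$ on $X_2$ is an irreducible curve in
$X_1\times X_2$, projecting onto both factors, on which the pull-backs
of $L_1$ and $L_2$ coincide.
\end{definition}

\subsection{Results and earlier work}
The \emph{uniformizing equation} of a Fuchsian group $\Delta$ of finite
coarea is the second order equation on the compactification of
$\HH/\Delta$ for which $\tau\in\HH$ is a ratio of solutions.

\begin{theorem}\label{T1}
An equation $L$ of order $n\ge2$, with arbitrary singularities, has
infinitely many algebraic equivalences with itself if and only if it is
algebraically equivalent to
\begin{itemize}
\item[\textup{(a)}] an equation with constant coefficients in one of
the variables
$$
u=x,\qquad u=\ln x,\qquad
u=\int\frac{dx}{\sqrt{4x^3-ax-b}}\quad(a^3\ne27b^2),\qquad\text{or}
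$$
\item[\textup{(b)}] the $(n-1)$-th symmetric power of the uniformizing
equation of an arithmetic Fuchsian group.
\end{itemize}
In every other case there is an equation $L_0$ on a curve $X_0$ with
the following properties. Each equation $L_i$ on a curve $X_i$ that is
equivalent to $L$ is the pull-back of $L_0$ by a unique morphism
$R_i\colon X_i\to X_0$. The equivalences between two such equations
$L_1$, $L_2$ are exactly the irreducible components of the curve
$R_1(x)=R_2(z)$.
\end{theorem}

Theorem~\ref{Tg} below is an analogue in which the unknown may also be
replaced by a combination of its derivatives. Proposition~\ref{Pdeg}
gives the sharp bound for $\deg R_i$ in the second order Fuchsian,
non-Liouvillian case. For the family \eqref{P} we obtain a complete
answer.

\begin{theorem}\label{T2}
\textup{(i)} Suppose that an algebraic substitution turns one equation
\eqref{P} into another, where we also allow invertible changes
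$\Psi\mapsto a\Psi+b\Psi'$ with algebraic $a,b$. Then either the
substitution is linear fractional and identifies the two equations, or
both are Chudnovsky's equations.

\textup{(ii)} Equation \eqref{P} is integrable by quadratures and
${}_2F_1$-functions of algebraic arguments if and only if it is one of
Chudnovsky's equations.

\textup{(iii)} The algebraic equivalences between $\Ch_i$ and $\Ch_j$
are exactly the curves
\begin{equation}\label{all}
x=\chi_i(\tau),\qquad z=\chi_j(\gamma\tau),\qquad
\gamma\in\GL_2^+(\QQ).
\end{equation}
Each of them covers the modular curve of $\Delta_i\cap\Delta_j$. Their
least genus is $0$ for the pair $(\Ch_2,\Ch_3)$, $1$ for
$(\Ch_1,\Ch_3)$, and $5$ for the other four pairs with $i\ne j$.
\end{theorem}

Thus the least genera found in \cite[Table~1]{brezhnev} cannot be
lowered by any other substitution. For each of the last four pairs, all
the genus $5$ curves are isomorphic. This answers, pair by pair, a
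question raised in \cite[Sect.~3.2]{brezhnev}.

For a uniformizing equation, Theorem~\ref{T1} amounts to Margulis'
commensurator criterion \cite{margulis}. That criterion was recast in
terms of unramified correspondences by S.~Mochizuki \cite{smochizuki}
and Krishnamoorthy \cite{krish}, from whom we take the term `core'. It
does not apply to a general equation: the monodromy need not be
discrete or real, the correspondences may ramify, and the singularities
may be irregular.

The question also arises for the Schwarzian equation satisfied by the
inverse of a ratio of solutions. Freitag and Scanlon \cite{fs} observed
that, for the $j$-function, the infinitely many modular relations
between solutions violate $\omega$-categoricity. Casale, Freitag, and
Nagloo \cite{cfn} reduced the relations between solutions, in the
non-Liouvillian case, to algebraic equivalences. These were described
for uniformizing equations and for generic triangle equations
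\cite{cfn,bcfn}. By Theorem~\ref{T1}, a non-Liouvillian Schwarzian
equation has infinitely many such relations only if it comes from an
arithmetic group. Examples of types (a) and (b) were studied by
Abdelaziz and Maillard \cite{am}. Explicit transformations of
hypergeometric and Heun equations are given in \cite{ty,hv}, and
obstructions to integrability by hypergeometric functions in
\cite{flq}. Relations among ${}_2F_1$-functions of one and the same
argument were recently determined in \cite{shem}, where the
classification of changes of variable is left open.

Our method is to attach to an equation differentials that every
equivalence must preserve. A nonzero one leads to case (a). If they all
vanish, the monodromy is forced to be arithmetic. The differentials
come from harmonic maps, and this part follows the pattern of Simpson
\cite{simpson92} and Corlette--Simpson \cite{cs}, with invariance under
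substitutions taking the place of rigidity.

\section{Substitutions and their invariants}

\subsection{The group of substitutions}
Let $\KK=\overline{\CC(x)}$ and $\cA=\Aut(\KK/\CC)$. A \emph{curve
field} is a finitely generated subfield $K\ne\CC$ of $\KK$ over $\CC$.
We put $\cA_K=\Gal(\KK/K)$; any two such groups are commensurable. A
subgroup of $\cA$ is \emph{open} if it contains some $\cA_K$. A
\emph{$k$-differential} is a nonzero element of $\KK\,dx^k$, $k\ge1$.

For each $1$-differential $\omega=du$, where $u$ need not be algebraic,
an equation $L$ has a unique normal form
\begin{equation}\label{normal}
\partial_u^n\psi+b_2\,\partial_u^{n-2}\psi+\dots+b_n\psi=0,\qquad
b_i\in\KK.
\end{equation}
An element $g\in\cA$ acts on equations by replacing $\omega,b_i$ with
$g\omega,gb_i$. The stabilizer $G_L$ is open, and $L$ is defined on the
curve with field $K$ precisely when $\cA_K\subset G_L$.

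Irreducible correspondences between curves with fields $K_1$, $K_2$ are
in bijection with the double cosets $\cA_{K_1}g\,\cA_{K_2}$; the field
of the correspondence is $K_1\cdot gK_2$. It is an equivalence between
$L_1$ and $L_2$ if and only if $gL_2=L_1$.

\begin{lemma}\label{Lcore}
For a group $\cA_K\subset G\subset\cA$ the following are equivalent:
\textup{(1)}~$\cA_K\backslash G/\cA_K$ is finite; \textup{(2)}~$G$
fixes a nonconstant function; \textup{(3)}~$G=\cA_{K_0}$ for a curve
field $K_0$.
\end{lemma}

\begin{pf}
Each double coset is a finite union of cosets, so (1) means that
$[G:\cA_K]<\infty$. In that case a nonconstant $f\in K$ has a finite
orbit, and some elementary symmetric function of the orbit is
nonconstant. This gives (2). If $G$ fixes a nonconstant $f$, it is an
open subgroup of $\Gal(\KK/\CC(f))$, and Galois theory gives (3).
Finally, (3) implies that the index is finite.\qed
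\end{pf}

When these conditions hold, $K_0$ is called the \emph{core} of $G$. An
open group without a core is called \emph{large}. An open group that
fixes no $k$-differential, for any $k$, is called \emph{very large}. It
is then large, since a fixed function $f$ gives the fixed differential
$df$. Both properties pass to open subgroups of finite index. For the
second one, take the product of the finitely many translates of a fixed
differential.

\subsection{Invariant differentials}
Let $T$ stand for $\Ga$, $\Gm$, or an elliptic curve. A \emph{group
differential} is the pull-back of a nonzero invariant $1$-form on some
$T$ by a nonconstant map. Thus $L$ is of type (a) if and only if its
normal form with respect to some group differential has constant
coefficients. For a fixed form, the next lemma is close to results of
Hrushovski and Itai \cite{hi}.

\begin{lemma}\label{Lform}
Let a large group $G$ preserve the line $\CC\omega$, where $\omega$ is
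a $1$-differential. Then $\omega$ is a group differential. If $G$ fixes
$\omega$, there is a $G$-stable curve field $K_1\cong\CC(T)$ such that
$\cA_{K_1}\subset G$ and $G$ acts on $T$ through an infinite group of
translations.
\end{lemma}

\begin{pf}
Suppose first that $G$ preserves some curve field $K$. By
Lemma~\ref{Lcore}, the normal subgroup $N=G\cap\cA_K$ equals
$\cA_{K_1}$ for a curve field $K_1$, which is $G$-stable. The group
$G/N$ acts faithfully on the corresponding curve $X_1$, and it is
infinite because $G$ is large. The group $N$ acts on $\CC\omega$
through a finite quotient, so some power $\omega^k$ is defined on
$X_1$. The support of its divisor is $G/N$-invariant. Hence either
$X_1$ is elliptic and the support is empty, or $X_1=\PP^1$ and the
support has at most two points. In the second case $\omega=c\,t^rdt$,
$r\in\QQ$, in a suitable coordinate $t$, so $\omega$ is exact or equals
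$c\,dt/t$. In both cases $\omega$ is a group differential.

If $G$ fixes $\omega$, we may take $k=1$. The stabilizer of $t^rdt$ in
$\Aut\PP^1$ is finite unless $r\in\{0,-1,-2\}$, and $t\mapsto1/t$
exchanges $r=-2$ with $r=0$. So $\omega$ is an invariant form on a
group $T\subset X_1$, and the automorphisms fixing it are translations.

We now look for a stable curve field. If $\omega=df$ with $f\in\KK$,
then $\CC(f)$ is one. Otherwise $\omega$ has a nonzero class in
$\mathcal H\otimes\CC$, where $\mathcal H=\varinjlim H^1(U,\QQ)$ and
$U$ runs over the smooth affine models of all curve fields. The
transition maps are injective morphisms of mixed Hodge structures, and
$\cA$ acts on $\mathcal H$ preserving these structures. Let $W$ be the
smallest mixed Hodge substructure with $[\omega]\in W_\CC$. It is
finite-dimensional and $G$-stable. Its Hodge types are among $(1,0)$,
$(0,1)$, $(1,1)$, and $F^1H^1(U)$ is the space of forms regular on $U$
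with at most simple poles at infinity. Therefore $\Lambda=F^1W_\CC$ is
a nonzero, finite-dimensional, $G$-stable space of $1$-forms.

If $\dim(\Lambda+\CC\omega)\ge2$, the ratios of elements of this space
generate a $G$-stable curve field. Otherwise $\Lambda=\CC\omega$, and
$W$ has either dimension $1$ and type $(1,1)$, or dimension $2$ and
weight $1$. In the first case $\omega$ has simple poles and a cyclic
group of periods. In the second it is holomorphic and its periods form
a lattice. So $\int\omega$ defines an algebraic map $\phi$ to $T=\Gm$
or to an elliptic curve $T$, and $\omega$ is a group differential. If
$G$ fixes $\omega$, then $g\phi$ is a translate of $\phi$ for every
$g\in G$. The curve field $\phi^*\CC(T)$ is then $G$-stable, and the
first part of the proof applies.\qed
\end{pf}

\begin{lemma}\label{La}
If $G_L$ is large but not very large, then $L$ is of type \textup{(a)}.
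If $L$ is of type \textup{(a)} or \textup{(b)}, then $G_L$ is large.
\end{lemma}

\begin{pf}
Write a fixed $k$-differential as $\omega^k$. The stabilizer of
$\omega$ in $G_L$ is open and of finite index, hence large. So $\omega$
is a group differential. The coefficients $b_i$ in \eqref{normal} are
fixed by this stabilizer and are therefore constant.

In case (a) we may assume that $L$ is defined on $T$. A function fixed
by $G_L$ lies in $\CC(T)$. Every translation extends to an element of
$G_L$, so the function is constant. In case (b) the same argument shows
that a fixed function is an automorphic function invariant under the
commensurator. The commensurator of an arithmetic group is dense in
$\PSL_2(\RR)$, so again the function is constant.\qed
\end{pf}

\subsection{Equations of higher order}
We use the classical invariants of Laguerre, Forsyth, and Wilczynski
\cite[Ch.~II]{wil}. An equation $L$ of order $n\ge3$ determines
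elements $w_k(L)\in\KK\,dx^k$, $3\le k\le n$, with
$w_k(gL)=g\,w_k(L)$. They all vanish if and only if $L$ is the
$(n-1)$-th symmetric power of a second order equation $P$. This $P$ is
unique, and the curve $(\Psi_1:\dots:\Psi_n)$ traced by a basis of
solutions then lies on a rational normal curve. Also, the difference of
the normal forms of two second order equations transforms as a
quadratic differential. These facts give the following.

\begin{lemma}\label{Lw}
A very large group fixes at most one second order equation. Every
equation that it fixes is a symmetric power of a second order equation
that it fixes.
\end{lemma}

\section{Harmonic maps and monodromy}

\subsection{Differentials attached to a module}
By a \emph{module} we mean a finite-dimensional $\KK$-space $M$ with a
connection $\nabla\colon M\to M\otimes\KK\,dx$. Its differential Galois
group is connected. We call $M$ \emph{$G$-invariant} if every $g\in G$
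lifts to a $g$-semilinear bijection of $M$ commuting with $\nabla$.

By the Riemann--Hilbert correspondence \cite{deligne70}, a module with
regular singularities amounts to a local system $V$ on an affine curve
$U$, which we may shrink or replace by a finite cover. Invariance then
means that, for each correspondence coming from $G$, the two pull-backs
of $V$ are isomorphic on an open part of some finite cover of it. For
$\sigma\in\Aut\CC$, let $V^\sigma$ be obtained by applying $\sigma$ to
the monodromy matrices, the curve being unchanged. If $V$ is
$G$-invariant, so is $V^\sigma$.

We need two known theorems. In both, $U$ is an affine part of a curve
$X$ and $\widetilde U$ is its universal cover.

\medskip\noindent
\textbf{(H)} \emph{Harmonic metrics} \cite{simpson90,sabbah},
\cite[Proposition~16.4.1 and Sect.~1.2]{wild},
\cite[Theorem~1.1]{tame}. An irreducible meromorphic connection on $X$
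without poles in $U$ has a distinguished harmonic metric $h$ on $U$,
unique up to a positive constant. It is the $\sqrt{-1}\,\RR$-good wild
harmonic metric adapted to the Deligne--Malgrange filtration; these
conditions are preserved by finite pull-backs. Write
$\nabla=\nabla_h+\theta+\theta^*$, where $\nabla_h$ is unitary and
$\theta$ is the Higgs field. The characteristic polynomial of $\theta$
is meromorphic on $X$. The irregular parts of $\nabla$ are twice those
of $\theta$, so $\nabla$ is regular singular if $\theta$ is nilpotent.
For a regular singular connection, $h$ is characterized as the tame
harmonic metric for which the residues of $\theta$ have purely
imaginary eigenvalues. Any local system with such a metric is
semisimple.

\medskip\noindent
\textbf{(B)} \emph{Harmonic maps to buildings} \cite{gs,bddm},
\cite[Theorems~A--C]{dm}. Let $k$ be a finite extension of $\QQ_p$, and
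let the image of $\rho\colon\pi_1(U)\to\GL_n(k)$ have connected
reductive Zariski closure. There is a $\rho$-equivariant harmonic map
$\phi$ of logarithmic energy growth from $\widetilde U$ to the enlarged
Bruhat--Tits building of this closure. Pull-backs of such maps are
again such maps. Away from finitely many points of $U$, the map $\phi$
goes locally into an apartment, and the components of $\partial\phi$
are branches of algebraic differentials. Near almost every point, two
such maps differ by a translation of a common apartment.

\medskip
In (B), let $\nu_1,\dots,\nu_n$ be the weights on $k^n$ of the split
torus attached to the apartment. They span the linear forms on the
apartment. The polynomial
\begin{equation}\label{char}
\prod_{i=1}^n\bigl(\lambda-\nu_i(\partial\phi)\bigr)
\end{equation}
depends neither on the apartment nor on the choice of $\phi$. So its
coefficients are meromorphic differentials on $X$ that depend only on
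the isomorphism class of $\rho$ and commute with finite pull-backs. If
\eqref{char} equals $\lambda^n$, then $\phi$ is constant and the image
of $\rho$ is bounded.

\subsection{Integrality and Hodge structures}

\begin{proposition}\label{Phodge}
Let $G$ be very large and let $M$ be an irreducible $G$-invariant
module. Then $M$ is regular singular. If $V$ is its local system, the
monodromy traces of $V$ are algebraic integers in a number field, and
every $V^\sigma$ underlies a polarized complex variation of Hodge
structure. If $M$ is nontrivial, some $V^\sigma$ is not unitary.
\end{proposition}

\begin{pf}
A model of $M$ stays irreducible on every finite cover. By (H), the
coefficients of the characteristic polynomial of $\theta$ are fixed by
$G$, so they vanish. Thus $\theta$ is nilpotent and $M$ is regular
singular.

We claim that every semisimple $G$-invariant local system has integral
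traces. Suppose that a trace $c$ is not an algebraic integer. There are
a prime $p$ and a field isomorphism
$\iota\colon\CC\to\overline{\QQ}_p$ with $|\iota c|>1$. As $\pi_1(U)$
is finitely generated, $\iota$ turns the monodromy into an unbounded
representation $\rho$ over a finite extension $k$ of $\QQ_p$. Passing
to a finite cover, we make its Zariski closure connected; it is
reductive, and $\rho$ stays unbounded. Representations over $k$ that
are isomorphic over $\overline{\QQ}_p$ are isomorphic over $k$. Hence
the coefficients of \eqref{char} are fixed by $G$ and vanish. Then
$\rho$ is bounded, a contradiction.

Next we use Simpson's circle action \cite[\S4]{simpson92}. For $|t|=1$
the connection $\nabla_h+t\theta+\bar t\theta^*$ is flat, and $h$ is
harmonic for it with Higgs field $t\theta$. Since $t\theta$ is
nilpotent, $h$ is tame and the residues have zero eigenvalues. So the
resulting local system $V_t$ is semisimple. An isomorphism between two
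pull-backs of $V$ is an isometry after rescaling, by the uniqueness in
(H). It therefore respects $\nabla_h$, $\theta$, and $\theta^*$
separately, and $V_t$ is $G$-invariant. By the claim, the traces of
$V_t$ lie in a countable set. They are continuous in $t$, hence
constant, and $V_t\cong V$.

Take $t$ not a root of unity. By uniqueness again, an isomorphism
$f\colon V\to V_t$ may be taken unitary. Then $f$ is
$\nabla_h$-parallel and $f\theta=t\theta f$. Its eigenbundles
$E_\lambda$ are orthogonal, and $\theta$ maps $E_\lambda$ to
$E_{t\lambda}\otimes\Omega^1$. By irreducibility the eigenvalues lie in
one coset $\lambda_0t^\ZZ$. The bundles $V^q=E_{\lambda_0t^{-q}}$ form
a variation of Hodge structure, polarized by $\sum(-1)^qh|_{V^q}$. The
same argument applies to each $V^\sigma$.

Finally, the traces are algebraic elements of a finitely generated
field, so they lie in a number field. If all $V^\sigma$ are unitary,
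the traces are algebraic integers with bounded conjugates, and there
are finitely many of them. By Burnside's theorem an irreducible linear
group with finitely many traces is finite. A regular singular module
with finite monodromy is trivial over $\KK$.\qed
\end{pf}

\section{Equations with infinitely many equivalences}

\subsection{Gauge equivalence}\label{gauge}
An \emph{adjoint module} is a module $M$ with a horizontal Lie bracket,
whose solution space is a simple Lie algebra $\mathfrak h$ and whose
Galois group is the adjoint group $H$ of $\mathfrak h$. Every simple
adjoint quotient of the Galois group of an equation yields such a
module. For a second order equation $P$ without Liouvillian solutions
it is the module $\ad P$ of traceless endomorphisms. This module is
unchanged by gauge transformations $\Psi\mapsto a\Psi+b\Psi'$.

Isomorphisms of adjoint modules are required to preserve the bracket.
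An automorphism is a scalar $c$ with $c^2=c$, hence the identity. It
follows that the stabilizer $G_M\subset\cA$ of the isomorphism class
acts semilinearly on $M$ itself. By Galois descent, $M$ has a unique
model over each curve field $K$ with $\cA_K\subset G_M$.

\begin{theorem}\label{Tg}
Let $M$ be an adjoint module, defined and nonsingular on an affine
curve $U$, with monodromy $\rho\colon\pi_1(U)\to\Aut\mathfrak h$. Then
$G_M$ is large if and only if the following holds. The module $M$ is
regular singular, $H=\PGL_2$, and for some $\sigma\in\Aut\CC$, after
conjugation, $\rho^\sigma$ takes values in an arithmetic Fuchsian group
$\Delta$ and has a nonconstant equivariant holomorphic map
$\tau\colon\widetilde U\to\HH$.

In this case $G_M$ fixes a second order equation of type \textup{(b)}.
\end{theorem}

\begin{pf}
Assume the stated condition. The map $U\to\HH/\Delta$ is algebraic, by
the great Picard theorem applied to a torsion-free subgroup of finite
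index. So the equation $P$ with ratio of solutions $\tau$ is of type
(b), and $G_P$ is large. This group preserves $\rho^\sigma$, hence
$\rho$, hence $M$. Conversely, let $G=G_M$ be large.

\emph{Step 1: $G$ is very large.} Otherwise an open subgroup of finite
index fixes a $1$-differential. By Lemma~\ref{Lform} and descent, $M$
has a model $M_1$ on a group $T$ that is invariant under infinitely
many translations. The non-apparent singular points of $M_1$ in $T$
form a finite invariant set, so there are none. Since $\pi_1(T)$ is
abelian and $H$ is not, $M_1$ has an irregular singularity outside $T$.
We may take it to be $x=\infty$, with $T=\Gm$ or $\Ga$.

Let $e^{q_1},\dots,e^{q_N}$, $N=\dim\mathfrak h$, be the exponential
factors of the formal solutions there. The $q_i$ are Puiseux
polynomials taken modulo nonpositive powers of $x$. They are not all
zero, and the translations permute them. Let $c\,x^d$ be the leading
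term of a nonzero $q_i$. If $T=\Gm$, then $q_i(ax)$ has leading
coefficient $c\,a^d$, which takes infinitely many values. This is
impossible.

If $T=\Ga$, then $q_i(x+a)-q_i(x)=a\,c\,d\,x^{d-1}+\cdots$, so for the
same reason $d\le1$. After twisting $M_1$ by a suitable
$e^{\lambda x}$, all degrees are at most $1$ and one is less than $1$
(we put $\deg0=0$). Deligne's index formula \cite[II.6.21]{deligne70}
on the affine line gives
$$
\dim H^0-\dim H^1=N-\sum\deg q_i>0.
$$
So $M_1$ has a submodule of rank one, contrary to irreducibility.

\emph{Step 2: the period map.} Now Proposition~\ref{Phodge} applies.
Take any $\sigma$ for which $V^\sigma$ is not unitary, and let
$M^\sigma$ be the corresponding regular singular module. Let $F$ be the
smallest nonzero term of the Hodge filtration and $r$ its rank, so that
$0<r<N$. The subbundle $F$ is algebraic \cite{schmid,ss}. It is
$G$-stable, because a variation of Hodge structure on an irreducible
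local system is unique up to a shift of indices
\cite[1.13]{deligne87}.

Let $s$ generate the line $\bigwedge^rF\subset\bigwedge^rM^\sigma$, and
let $W$ be the submodule generated by $s$. Since $\mathfrak h$ is
irreducible, $H$ does not fix the line of $s$ in any fibre. In
particular $W$ has rank at least $2$. The coordinates of $s$ in a
horizontal basis of $W$ form a basis of solutions of an equation fixed
by $G$. By Lemma~\ref{Lw}, the curve $[s]$ that they trace is Zariski
dense in a rational normal curve $R$. The monodromy preserves $R$.
Hence so does $H$, and it acts on $R$ nontrivially. Therefore
$H=\Aut R=\PGL_2$.

It follows that $N=3$ and $W=\bigwedge^rM^\sigma\cong M^\sigma$, and
that $R$ is the conic of nilpotent lines, spanned by the matrices
$$
Y_\tau=\begin{pmatrix}\tau&-\tau^2\\1&-\tau\end{pmatrix}.
$$
So $[s]$ is a nonconstant $\rho^\sigma$-equivariant holomorphic map
$\tau\colon\widetilde U\to\PP^1$. It is a ratio of solutions of a
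second order equation $P_\sigma$ fixed by $G$.

The polarization and the Killing form give an antilinear bijection of
$\mathfrak{sl}_2$ commuting with $\rho^\sigma$. After rescaling it
preserves the bracket, and its square is then the identity. Thus
$\rho^\sigma$ lands in a real form of $\PGL_2(\CC)$. As it is not
unitary, we may take this form to be $\PGL_2(\RR)$. Every invariant
Hermitian form on $W$ is then a multiple of $\tr(Y\bar Y)$, and
$\tr(Y_\tau\bar Y_\tau)=4(\operatorname{Im}\tau)^2$. The polarization
is definite on $F$, so the form it induces on $W$ is nonzero on
$\bigwedge^rF$ at every point. Hence $\tau$ avoids $\PP^1(\RR)$. After
conjugation, $\tau$ takes values in $\HH$ and $\rho^\sigma$ in
$\PSL_2(\RR)$.

\emph{Step 3: arithmeticity.} By Lemma~\ref{Lw}, the equations
$P_\sigma$ all coincide. Since $\rho^\sigma$ is the projective
monodromy of $P_\sigma$, all non-unitary conjugates of $\rho$ are
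isomorphic. Fix one of them. Let $\Gamma\subset\SL_2(\RR)$ be the
preimage of its image, and let $k=\QQ(\tr\gamma^2:\gamma\in\Gamma)$ be
the field generated by its adjoint traces. Every embedding of $k$ other
than the identity changes the character, and so gives a unitary
conjugate. In particular the number field $k$ is totally real.

The subgroup $\Gamma^{(2)}$ generated by squares has finite index in
$\Gamma$, and its traces are integers of $k$. Its $k$-span is therefore
a quaternion algebra, and its $\cO_k$-span is an order $\cO$ in this
algebra \cite[Ch.~3]{mr}. The algebra is split at the identity place
and ramified at the other real places. So the group $\cO^1$ of units of
norm one is an arithmetic Fuchsian group. It contains $\Gamma^{(2)}$
and is normalized by $\Gamma$. Hence
$\Delta=\Gamma\cO^1/\{\pm1\}$ is arithmetic too. By the first paragraph
of the proof, $P_\sigma$ is of type (b).\qed
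\end{pf}

\subsection{Proof of Theorem~\ref{T1}}
By Lemma~\ref{Lcore}, $L$ has infinitely many equivalences with itself
if and only if $G_L$ is large. In view of Lemma~\ref{La}, for the first
assertion it remains to treat a very large $G_L$. By Lemma~\ref{Lw},
$L$ is then a symmetric power of a second order equation $P$ with
$G_P=G_L$. Symmetric powers preserve type (a), so it suffices to show
that $P$ is of type (a) or (b). The projective Galois group $H$ of $P$
over $\KK$ is a connected subgroup of $\PGL_2$, and there are four
cases.

If $H=1$, a ratio of solutions $u$ is algebraic and $P$ reads
$\psi_{uu}=0$. This is type (a).

If $H=\Ga$, there is a transcendental ratio of solutions $u$ with $du$
algebraic. Any other ratio with this property is an affine function of
$u$, because $(cu+d)^{-2}$ is transcendental for $c\ne0$. So $G_P$
preserves $\CC\,du$. By Lemma~\ref{Lform}, $du$ is a group
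differential, and again $P$ reads $\psi_{uu}=0$.

If $H$ is a torus or a Borel subgroup, the module of traceless
endomorphisms has a nontrivial composition factor of rank one. This
factor is invariant under an open subgroup of finite index in $G_P$,
which is very large. A polarized variation of Hodge structure of rank
one is unitary, so Proposition~\ref{Phodge} excludes this case.

If $H=\PGL_2$, then $G_{\ad P}\supset G_P$ is large. By
Theorem~\ref{Tg}, $G_P$ fixes a second order equation of type (b). By
Lemma~\ref{Lw}, this equation is $P$.

Now let $G_L=\cA_{K_0}$. Then $L$ descends to an equation $L_0$ on the
curve $X_0$ of $K_0$. Let $L_i=gL$ be defined over $K_i$. We have
$\cA_{K_i}\subset gG_Lg^{-1}=\cA_{gK_0}$, so $g$ embeds $K_0$ in $K_i$.
This gives $R_i$. It is unique because $g$ is unique up to $G_L$, which
fixes $K_0$. Applying this uniqueness on an equivalence curve, we get
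$R_1(x)=R_2(z)$ on that curve. Conversely, on a component of
$R_1(x)=R_2(z)$ both equations become the pull-back of $L_0$.\qed

\subsection{Degrees of substitutions}
Give the points $y$ of a curve $X$ of genus $g$ weights
$m(y)\in\{1,2,\dots,\infty\}$, almost all equal to $1$, and put
$\mu(X)=2g-2+\sum(1-1/m(y))$. Let $R\colon X\to X_0$ be a map of
weighted curves whose ramification indices satisfy
$e_y\,m(y)\ge m(R(y))$. The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
\mu(X)=(2g_0-2)\deg R+\sum_y\Bigl(e_y-\frac1{m(y)}\Bigr)
\ge\mu(X_0)\deg R.
\end{equation}

\begin{proposition}\label{Pdeg}
Let $L$ be a second order Fuchsian equation on a curve $X$ of genus $g$
with $\ell$ singular points, apparent ones included. Suppose that $L$
has no Liouvillian solutions and is not of type \textup{(b)}. Then the
map $R\colon X\to X_0$ of Theorem~$\ref{T1}$ satisfies
$$
\deg R\le\frac{78}{7}\,(2g-2+\ell),
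$$
and the constant cannot be improved.
\end{proposition}

\begin{pf}
Give the singular points of $L$ weight $\infty$. Give $v\in X_0$ weight
$m$ if some ratio of solutions of $L_0$ is the $m$-th root of a local
parameter at $v$, and weight $\infty$ if there is no such $m$. At a
nonsingular point $y$, a ratio of solutions is a local parameter. The
local deck group of $R$ acts on it by linear fractional maps, and a
change of ratio makes them linear. Hence $m(R(y))=e_y$, and \eqref{RH}
applies.

The projective monodromy of $L_0$ is Zariski dense and factors through
the orbifold fundamental group, so $\mu(X_0)>0$. The only weighted
curves with $0<\mu<7/78$ are the spheres with weights $(2,3,m)$ for
$7\le m\le12$, $(2,4,5)$, $(2,4,6)$, and $(3,3,4)$. On these, $L_0$ is
the uniformizing equation of the triangle group, which is arithmetic
\cite{takeuchi}. So $\mu(X_0)\ge7/78$. The triangle group $(2,3,13)$
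has $\mu=7/78$ and is not arithmetic \cite{takeuchi}. The uniformizing
equations of its torsion-free subgroups of finite index give
equality.\qed
\end{pf}

\section{Equations with four parabolic singularities}

\subsection{Monodromy and the core}

\begin{lemma}\label{Lmon}
Equation \eqref{P} has Galois group $\SL_2$. For fixed $\alpha,\beta$
it is determined by its projective monodromy.
\end{lemma}

\begin{pf}
The associated connection is $e_1'=e_2/p$, $e_2'=-(x+A)e_1$. Use the
frame $(e_1,e_2)$ on $\CC$ and the frame $(xe_1,e_2/x)$ at infinity.
This gives a logarithmic connection on $\cO(1)\oplus\cO(-1)$ whose four
residues are nilpotent and nonzero. The first summand is spanned by
$e_1$, and it is the only line subbundle of degree $\ge0$.

A horizontal line subbundle would have degree $0$, so there is none.
The monodromy is thus irreducible and generated by unipotent matrices,
and its Zariski closure is $\SL_2$. The projective monodromy determines
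these unipotent matrices. They determine the extension with nilpotent
residues \cite{deligne70}, hence the line of $e_1$, hence the
equation.\qed
\end{pf}

The Klein four-group of linear fractional maps that permute
$0,\alpha,\beta,\infty$ in pairs preserves \eqref{P}. Indeed, it acts
on the affine line of these equations and fixes the direction $dx^2/p$.
Being finite, it acts trivially. Let $\CC(s)\subset\CC(x)$ be its fixed
field. On the $s$-sphere we get the Lam\'e equation of Halphen's
transformation \cite[Sect.~4.2]{brezhnev}. Its projective local
monodromy has order $2$ at three points, is nontrivial unipotent at a
fourth, and is trivial elsewhere.

In this section the weight of a point is the order of the local
monodromy of the adjoint module. These weights satisfy the hypothesis
of \eqref{RH}, and the $s$-sphere has $\mu=1/2$.

\begin{proposition}\label{Pcore}
Let $M$ be the adjoint module of an equation \eqref{P}. If this is one
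of Chudnovsky's equations, $G_M$ is large. Otherwise
$G_M=\cA_{\CC(s)}$.
\end{proposition}

\begin{pf}
Chudnovsky's equations are of type (b) by \eqref{groups}. Conversely,
let $G_M$ be large, and apply Theorem~\ref{Tg} on the four-punctured
sphere $U$. The group $\Delta$ contains parabolic elements. After
conjugation it is therefore commensurable with $\PSL_2(\ZZ)$ and lies
in $\PGL_2^+(\QQ)$. The unipotent lifts of the generators of
$\rho^\sigma$ lie in $\SL_2(\QQ)$. The group they generate has a
subgroup of finite index in $\SL_2(\ZZ)$, so it preserves a lattice,
and we may assume that it lies in $\SL_2(\ZZ)$. In particular
$\rho\cong\rho^\sigma$.

The map $\tau$ now defines a family of elliptic curves over $U$ with
this monodromy. Its four local monodromies are nontrivial and
unipotent, so it extends to a semistable family with four singular
fibres. By Beauville's theorem \cite{beauville} it is one of his six
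families. Thus $\rho$ is the projective monodromy of one of
Chudnovsky's equations. By Lemma~\ref{Lmon}, \eqref{P} is that
equation.

Now let $G_M$ have a core $K_0$. Then $K_0\subset\CC(s)$, and $M$
descends to the sphere $X_0$ of $K_0$. This sphere has $\mu(X_0)>0$ and
a point with nontrivial unipotent monodromy. If $K_0\ne\CC(s)$, then
\eqref{RH} gives $\mu(X_0)\le1/4$, so the weights are $(2,3,\infty)$ or
$(2,4,\infty)$. Suitable lifts to $\SL_2$ of two generators and their
product then have traces $(0,1,2)$ or $(0,\sqrt2,2)$. These traces
determine an irreducible representation up to conjugacy. So $M$ is the
adjoint module of the uniformizing equation of one of these two
triangle groups. Both groups are arithmetic, so $G_M$ is large, a
contradiction.\qed
\end{pf}

\subsection{Equivalences and integrability}
We prove parts (i) and (ii) of Theorem~\ref{T2}.

(i) The substitution gives $g\in\cA$ with $gM_2\cong M_1$, where
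$M_1,M_2$ are the adjoint modules. Their stabilizers are conjugate. By
Proposition~\ref{Pcore}, either both equations are Chudnovsky's, or
$g$ maps $\CC(s_2)$ onto $\CC(s_1)$. In the second case $g$ identifies
the models of $M_1$ and $M_2$ over these fields, since models are
unique. So it matches the three points of weight $2$. The field
$\CC(x_i)$ is the compositum of the quadratic extensions of $\CC(s_i)$
that ramify only at those points. Therefore $g$ maps $\CC(x_2)$ onto
$\CC(x_1)$, and the substitution is linear fractional. It identifies
the singular points and the projective monodromies. By
Lemma~\ref{Lmon}, it identifies the equations.

(ii) Integrability means that the solutions of \eqref{P} lie in a
Liouvillian extension of $E=E_1\cdots E_r$. Here $E_i$ is the
Picard--Vessiot field over $\KK$ of a Gauss equation with arbitrary
complex parameters and argument $z_i\in\KK\setminus\CC$. Chudnovsky's
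equations have this property \cite{beukers}.

Suppose that another equation \eqref{P} has it. Its Galois group over
$E$ is normal in $\SL_2$ and has solvable identity component, so it is
central. Hence the adjoint module $M$ becomes trivial over $E$, and the
Lie algebra of $\Gal(E/\KK)$ maps onto $\mathfrak{sl}_2$. We now use
Goursat's argument, as in \cite{flq}. The ideals
$\mathfrak n_i=\operatorname{Lie}\Gal(E/E_i)$ have zero intersection.
If each of them mapped onto $\mathfrak{sl}_2$, so would
$[\mathfrak n_1,[\mathfrak n_2,\dots]]=0$. So some $\mathfrak n_i$ maps
to zero, and $M$ is the adjoint module of the $i$-th Gauss equation.

By Proposition~\ref{Pcore}, $s$ is then a rational function of $z_i$,
say of degree $d$. The $z_i$-sphere has at most three points of weight
$>1$, so $d\ne1$, and \eqref{RH} gives $1\ge\mu\ge d/2$. Thus $d=2$ and
the weights are $(\infty,\infty,\infty)$. But a map of degree $2$
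between spheres has only two branch points. So one of the three points
of weight $2$ has preimages of weight $2$. This is a
contradiction.\qed

\begin{remark}
The equation $\psi''=-\frac14(\wp(u)+B)\psi$ on a punctured torus is
the pull-back of the Lam\'e equation above to the double cover of the
$s$-sphere branched at its four singular points. The proof of (i) shows
that every algebraic equivalence between two such equations is an
isomorphism of punctured tori, unless both come from Chudnovsky's
equations. So the mutual covers of tori found in
\cite[Sect.~5]{brezhnev} have no analogue for any other modulus or
accessory parameter.
\end{remark}

\subsection{All substitutions and their genera}
We prove part (iii) of Theorem~\ref{T2}. For $\gamma\in\GL_2^+(\QQ)$
the group $\Delta_\gamma=\Delta_i\cap\gamma^{-1}\Delta_j\gamma$ has
finite index in $\Delta_i$. So \eqref{all} is an algebraic equivalence,
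and its normalization is the modular curve of $\Delta_\gamma$.

Conversely, on an equivalence curve the two ratios of solutions are
$\tau$ and $\gamma\tau$ for some $\gamma\in\PGL_2(\CC)$. The monodromy
on this curve has finite index in both $\Delta_i$ and
$\gamma^{-1}\Delta_j\gamma$. So $\gamma$ preserves the set $\PP^1(\QQ)$
of parabolic fixed points and is defined over $\QQ$. It has positive
determinant because $\tau$ and $\gamma\tau$ both lie in $\HH$.

Let $N_i=8,9,6,5$ be the levels in \eqref{groups}. Let
$\cK_i=\prod_p\cK_{i,p}\subset\GL_2(\widehat\ZZ)$ consist of the
matrices that are upper triangular modulo $N_i$, with lower right entry
$\equiv\pm1\pmod 5$ if $i=4$. Then
$\Delta_i=\cK_i\cap\GL_2^+(\QQ)$. For every prime $p$, one of
$\cK_{i,p}$, $\cK_{j,p}$ contains the other. Put $h_p=1$ if
$\cK_{i,p}\subset\cK_{j,p}$ and $h_p=\gamma$ otherwise. The adelic
matrix $h=(h_p)$ satisfies
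$$
\cK_i\cap\gamma^{-1}\cK_j\gamma\subset h^{-1}(\cK_i\cap\cK_j)\,h.
$$
Since $\det(\cK_i\cap\cK_j)=\widehat\ZZ^\times$, strong approximation
gives $h=\kappa\delta$ with $\kappa\in\cK_i\cap\cK_j$ and
$\delta\in\GL_2^+(\QQ)$. Hence
$\Delta_\gamma\subset\delta^{-1}(\Delta_i\cap\Delta_j)\,\delta$. Every
equivalence curve therefore covers the one with $\gamma=1$, which has
the least genus.

Modulo $\pm1$, the group $\Delta_i\cap\Delta_j$ is torsion-free. If it
has index $d$ in $\SL_2(\ZZ)$ and $c$ cusps, its genus is
$1+d/12-c/2$. For $(\Ch_2,\Ch_3)$ it is $\Gamma_0(18)$, with
$(d,c)=(36,8)$. For $(\Ch_1,\Ch_3)$ it is $\Gamma_0(24)$, with
$(d,c)=(48,8)$. For the other pairs the levels are coprime, and
$(d,c)=(12\cdot12,4\cdot4)$. The genera are $0$, $1$, and $5$.\qed

\section{Concluding remarks}
Theorem~\ref{T2} characterizes Chudnovsky's equations within the family
\eqref{P} by their transformations and by their integrability. They are
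also expected to be the only members of this family that are globally
nilpotent, or that have a power series solution with integer
coefficients after rescaling $x$; see \cite{chud,beukers,zagier}. We do
not prove this. By Theorem~\ref{T2}(i), it would suffice to derive from
such a hypothesis one algebraic equivalence of the equation with itself
that is not linear fractional.

Theorem~\ref{T1} has no hypothesis on the Galois group. For gauge
equivalence, Theorem~\ref{Tg} treats the simple quotients of that
group; we have not considered its solvable radical.

\end{document}
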